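# A short proof of the Isobe–Marini multiplicity theorem for the Yang–Mills Dirichlet problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Isobe and Marini proved, in a series of three papers, that the $SU(2)$ Yang–Mills equation on the four-ball has several solutions of relative charge one for suitable small boundary data. We give a short proof under weaker hypotheses, including the finite-dimensional reduction. The limiting reduced energy is an explicit quartic in one quaternion. We also obtain their two concentration theorems, with a correction to the function that locates the concentration point.

## 1. Results

### The problem

Identify $\mathbb R^4$ with $\mathbb H$, $SU(2)$ with the unit quaternions, and $\mathfrak{su}(2)$ with $\operatorname{Im}\mathbb H$, with inner product twice the Euclidean one. Let $B$ be the unit ball and $r=|x|$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the product and norm of $L^2(B)$. The pull-back of a form $a$ to $S^3$ is $a_\tau$, and a superscript $-$ denotes the anti-self-dual part. Gauge transformations act by $\gamma\cdot A=\gamma A\bar\gamma+\gamma\,d\bar\gamma$.

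Fix a smooth connection form $A_0$ on $S^3$. Consider smooth connections over $\bar B$ whose boundary value is $\epsilon A_0$ in some trivialization over $S^3$. For two such connections, the values of $\|F^+\|^2-\|F^-\|^2$ differ by an element of $8\pi^2\mathbb Z$. The class $\mathcal A_{+1}$ consists of those whose value exceeds that of a fixed absolute minimizer by $8\pi^2$. That minimizer has energy $O(\epsilon^2)$. On $\mathcal A_{+1}$ the energy is
$$\|F_A\|^2=Y(A)+\text{const},\qquad Y(A):=2\|F_A^-\|^2. \tag{1}$$

A *solution* is a connection in $\mathcal A_{+1}$ with $d_A^*F_A=0$. It is *minimizing* if it minimizes the energy in $\mathcal A_{+1}$. Dividing $A$ by $\epsilon$ gives the problem $(\mathcal D_\epsilon)$ of [IM1, IM2].

Let $\underline A$ be a smooth solution of $d^*d\underline A=0$, $\underline A_\tau=A_0$, and put $f=d^-\underline A$. For $p\in B$, let $h_p$ be the componentwise harmonic extension of $\operatorname{Im}\frac{(\bar x-\bar p)dx}{|x-p|^4}$ from $S^3$. The Isobe–Marini matrix $M(p)$ has entries
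$$m_{ij}(p)=(f_j,d^-h_{p,i}),$$
where $i,j$ index components in $\operatorname{Im}\mathbb H$. Let $\mu_1\ge\mu_2\ge\mu_3$ be the eigenvalues of $M^tM$. Put $s_1=\sqrt{\mu_1}$, $s_2=\sqrt{\mu_2}$, $s_3=\operatorname{sign}(\det M)\sqrt{\mu_3}$, and
$$\Gamma_1=s_1+s_2+s_3,\quad \Gamma_2=s_1-s_2-s_3,\quad \Gamma_3=-s_1+s_2-s_3,\quad \Gamma_4=-s_1-s_2+s_3 .$$
Then $\Gamma_1\ge\Gamma_2\ge\Gamma_3\ge\Gamma_4$.

### Previous results

Marini [M] constructed absolute minimizers. For non-flat data, Isobe and Marini [IM] found a minimizer of relative charge $+1$ or $-1$. Their multiplicity theorem [IM2, Theorem 3] reads as follows in our notation.

> Suppose that $\mu_1>\mu_2>\mu_3$ and $\Gamma_k>0$ at some $p_0\in B$, where $k=2$ or $3$. Then for small $\epsilon$ there are at least $k$ solutions. Either $k-1$ of them are non-minimizing, or there are infinitely many minimizing solutions.

The case $k=2$ is exactly the union of their hypotheses (1), (2), (3). The case $k=3$ is their hypothesis (2) together with $\sqrt{\mu_1}<\sqrt{\mu_2}+\sqrt{\mu_3}$.

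Their proof occupies [IM1, IM2, IM3], and I know of no other. Necessary conditions for Yang–Mills bubbling, related to §6 below, are studied in [Y, P].

### What is new

**Theorem A.** *Suppose that $\operatorname{rank}M(p_0)\ge2$ and $\Gamma_k(p_0)>0$ for some $p_0\in B$. Then for all small $\epsilon$ there are either $k$ solutions with pairwise different energies, or infinitely many gauge-inequivalent solutions with the same energy.*

This contains the theorem above. The condition $\mu_2>\mu_3$ gives rank at least two. Among solutions of different energies at most one is minimizing, and solutions of equal energy are either all minimizing or all non-minimizing.

**Theorem B.** *Put $G_j(p)=(1-|p|^2)^4\,\Gamma_j(p)^2$. Suppose that either*

1. *$p_0$ is a strict local maximum of $G_1$; or*
2. *$\Gamma_j(p_0)$ is positive and different from the other three $\Gamma_i(p_0)$, and $p_0$ is a nondegenerate critical point of $G_j$.*

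*Then for all small $\epsilon$ there are solutions $A_\epsilon$ with $|F_{A_\epsilon}|^2dx\to8\pi^2\delta_{p_0}$.*

This covers every case of [IM2, Theorems 1 and 2], with two corrections. Their denominator $\|d^-h_p\|^2$ is replaced by a constant multiple of $(1-|p|^2)^{-4}$. Also, when $\det M(p_0)=0$ we keep the term $s_3(p)$, whose gradient need not vanish at $p_0$. I do not claim those two theorems as printed; §6 explains why the corrections are needed. The multiplicity statement is unaffected.

Three observations shorten the proof.

* Möbius maps move the position and framing of the instanton into the boundary data. We then perturb one exact, centred instanton, with no splicing.
* By Hardy's inequality, all estimates are uniform in the ordinary space $H^1(B)$.
* By (1), the reduced energy is found by taking one weak limit. The result is explicit, so neither Green's function asymptotics nor Morse theory on $SO(3)$ is needed.

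The general scheme is Lyapunov–Schmidt reduction (see [AB]) followed by Lusternik–Schnirelmann theory, as in [IM1, IM2]. No result of those papers is used.

### Standard tools

Besides the Sobolev, Rellich, Kato and Hardy theorems, we use three facts.

**(T1)** [S] On 1-forms on $B$, the Laplacian with $\phi_\tau$ and $d^*\phi|_{S^3}$ prescribed is a uniquely solvable elliptic problem, with the usual $H^1$ and $W^{m,s}$ estimates. For a smooth connection $I$ and $\phi_\tau=0$, the Weitzenböck–Gaffney formula gives
$$\|d_I\phi\|^2+\|d_I^*\phi\|^2=\|\nabla_I\phi\|^2+3\int_{S^3}|\phi|^2+O\Big(\int_B|F_I||\phi|^2\Big).$$

**(T2)** [AHS; VN, §§4–5] The Dirac operator on $S^4$, coupled to the complexified adjoint bundle of a charge-one $SU(2)$ instanton, has a kernel of complex dimension 4.

**(T3)** [St, Ch. II.5] Let $\Psi$ be a smooth invariant function on a manifold with a free involution. Suppose that $\{\Psi\le c\}$ is compact and that $\{\Psi<c\}$ contains an equivariant copy of the antipodal sphere $S^{k-1}$. Then either $\Psi$ has $k$ distinct critical values below $c$, or its critical set at some level below $c$ has genus at least 2. The latter means that this set carries no continuous, odd, nowhere vanishing real function.

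## 2. The limit function

Let $H^1_\tau$ be the space of 1-forms $\phi\in H^1(B)$ with $\phi_\tau=0$. By Stokes' theorem,
$$(\omega,d\phi)=0\quad\text{and}\quad\|d\phi\|^2=2\|d^-\phi\|^2 \tag{2}$$
for $\phi\in H^1_\tau$ and every smooth closed anti-self-dual form $\omega$. Such an $\omega$ has harmonic coefficients. The form $f$ is an example.

Put $\theta=\operatorname{Im}(\bar x\,dx)$. Then $d\theta=d\bar x\wedge dx$ is constant and anti-self-dual, with $|d\theta|^2=48$. For $|g|=1$, the rotation $x\mapsto x\bar g$ pulls $\theta$ back to $g\theta\bar g$.

The Möbius map $\varphi_p(x)=(x+p)(1+\bar px)^{-1}$ preserves $B$ and has inverse $\varphi_{-p}$. It sends $0$ to $p$ with derivative $(1-|p|^2)\,\mathrm{id}$. On $S^3$,
$$\varphi_{-p}(x)=(1-|p|^2)\frac{x-p}{|x-p|^2}-p .$$
Hence the pull-backs to $S^3$ of $h_p$ and of
$$\tilde h_p:=(1-|p|^2)^{-2}\varphi_{-p}^*\theta$$
differ by an exact form. By (2), conformal invariance and the mean value property,
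$$m_{ij}(p)=(1-|p|^2)^{-2}(\varphi_p^*f_j,d\theta_i)=\tfrac{\pi^2}{2}\langle f_j(p),d\theta_i\rangle .$$
In particular $M$ is bounded on $B$.

Our parameter space is $Z=B\times(\mathbb H\setminus0)$, with the involution $(p,w)\mapsto(p,-w)$. For $z=(p,w)$ put
$$t=|w|,\qquad g=w/t,\qquad \varphi_z(x)=\varphi_p(xg),\qquad u_z=\varphi_z^*\underline A-t^2\theta .$$
Define $\Psi(z)=2\|d^-u_z\|^2-2\|f\|^2$. The mean value property again gives
$$\boxed{\ \Psi(p,w)=48\pi^2|w|^4-8(1-|p|^2)^2Q_p(w)\ } \tag{3}$$
where
$$Q_p(w)=\tfrac{\pi^2}{4}\langle f(p),w\,d\theta\,\bar w\rangle=|w|^2\operatorname{tr}(R_gM(p))$$
and $R_g\in SO(3)$ is conjugation by $g$.

**The quadratic form $Q_p$ has eigenvalues $\Gamma_1,\dots,\Gamma_4$.** Indeed, write $M=R_a\operatorname{diag}(s_1,s_2,s_3)R_b$. The orthogonal substitution $w\mapsto bwa$ reduces us to diagonal $M$. In that case $Q_p$ is diagonal in the basis $1,i,j,k$, with entries $\Gamma_1,\dots,\Gamma_4$.

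Both theorems follow from (3) and the next statement.

**Proposition.** *Let $U\Subset Z$ be open and invariant. For small $\epsilon$ there are connections $\hat A_z\in\mathcal A_{+1}$, $z\in\bar U$, and a smooth function $\Psi_\epsilon$ on $\bar U$, both even in $w$, with the following properties.*

**(a)** *$\Psi_\epsilon\to\Psi$ in $C^2(\bar U)$. If $\epsilon\to0$ and $z\to(p,w)$, then $|F_{\hat A_z}|^2dx\to8\pi^2\delta_p$.*

**(b)** *If $d\Psi_\epsilon(z)=0$, then $\hat A_z$ is a solution. Its energy is $\epsilon^2\Psi_\epsilon(z)+C_\epsilon$, with $C_\epsilon$ independent of $z$.*

**(c)** *The parameters giving any one gauge class form a closed set. If $M$ has rank at least two somewhere, then any two parameters $(p,w)$, $(p',w')$ in this set have Euclidean product $w\cdot w'\ne0$.*

In §§3–4, $z$ ranges over a fixed invariant compact neighbourhood of $\bar U$ in $Z$. The constants $c,C>0$ are independent of $z$ and of small $\epsilon$.

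## 3. The linear estimate

Put $\lambda=t\sqrt\epsilon$ and $\sigma=x/r$. The standard self-dual instanton of scale $\lambda$ is
$$I=I_\lambda=\frac{\operatorname{Im}(x\,d\bar x)}{\lambda^2+r^2}=\sigma\cdot\frac{\lambda^2\theta}{r^2(\lambda^2+r^2)},\qquad F_I=\frac{\lambda^2\,dx\wedge d\bar x}{(\lambda^2+r^2)^2}. \tag{4}$$
Let $D_\lambda a=(\sqrt2\,d_I^-a,\ d_I^*a)$.

For any connection $A$, the Hardy and Kato inequalities give
$$\|a/r\|^2\le\|\nabla_Aa\|^2+\int_{S^3}|a|^2. \tag{5}$$
Since $|(\lambda\partial_\lambda)^mI|\le C_m/r$, the operator $D_\lambda:H^1\to L^2$ and each of its $t$-derivatives are bounded uniformly in $\epsilon$. Likewise, conjugation by $\sigma$ is an automorphism of $H^1$ and of $H^1_\tau$.

Let $\mathcal X$ be the eight-dimensional space of vector fields $X=x\xi+v$, with $\xi,v\in\mathbb H$. The following description of the zero modes is classical.

**Lemma 1.** *The solutions of $D_\lambda\phi=0$ on $\mathbb R^4$ with $\phi/r\in L^2$ are the forms $X\lrcorner F_I$, $X\in\mathcal X$.*

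*Proof.* The form $d_I(X\lrcorner F_I)$ is the covariant Lie derivative of $F_I$ along a conformal field, so it is self-dual. Up to sign, $d_I^*(X\lrcorner F_I)$ is the contraction of $F_I$ with the anti-self-dual form $dX^\flat=\operatorname{Re}(\bar\xi\,d\theta)$, so it vanishes. This gives eight independent solutions.

Conversely, under $T^*\mathbb R^4\otimes\mathbb C=S^+\otimes S^-$, the operator $D_\lambda$ is two copies of the coupled Dirac operator. Let $\rho=2/(1+r^2)$. A harmonic spinor $\psi$ on $\mathbb R^4$ gives a harmonic spinor $\rho^{-3/2}\psi$ on $S^4\setminus\{\infty\}$, whose squared $L^2$ norm is $\int\rho|\psi|^2dx<\infty$. The singularity is removable, since there are cutoffs at a point whose gradients tend to zero in $L^2$. By (T2), the dimension is at most eight. ∎

Fix a nonzero radial function $\chi\in C_c^\infty(B)$ with $\chi\ge0$. Put
$$N_X=\chi(x/\sqrt\epsilon)\,X\lrcorner(dx\wedge d\bar x),\qquad W=\{\phi\in H^1_\tau:(\phi,N_X)=0\text{ for all }X\in\mathcal X\}.$$
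Neither depends on $z$. The forms $N_X$ and $X\lrcorner F_I$ are pointwise nonnegative multiples of the same form, whose length is a constant times $|X|$. Scaling therefore gives
$$\|X\lrcorner F_I\|\asymp|v|+\sqrt\epsilon\,|\xi|,\qquad \|rF_I\|\le C\sqrt\epsilon,\qquad (N_X,X\lrcorner F_I)\ge c\|N_X\|\,\|X\lrcorner F_I\|. \tag{6}$$

**Lemma 2.** *For small $\epsilon$ and all $\phi\in W$, we have $\|D_\lambda\phi\|\ge c\|\phi\|_{H^1}$.*

*Proof.* Since $\phi_\tau=0$, Stokes' theorem gives $\|d_I^+\phi\|^2-\|d_I^-\phi\|^2=O(\int|F_I||\phi|^2)$. Together with (T1), (5) and $|I|\le C/r$, this yields
$$\|\phi\|_{H^1}^2\le C\|D_\lambda\phi\|^2+C\int_B|F_I||\phi|^2. \tag{7}$$

Suppose that $\epsilon_n\to0$, $t_n\to t$, and $\phi_n\in W$ satisfy $\|\phi_n\|_{H^1}=1$ and $\|D_{\lambda_n}\phi_n\|\to0$. Pull back by $x\mapsto\sqrt{\epsilon_n}\,x$. This preserves the $L^2$ norms of $\nabla\phi_n$ and $\phi_n/r$, and both terms on the right of (7).

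A subsequence converges weakly in $H^1_{\rm loc}(\mathbb R^4)$ and strongly in $L^2_{\rm loc}$. By Lemma 1 the limit is some $X\lrcorner F_{I_t}$. The orthogonality conditions pass to the limit, so $X=0$. In the rescaled picture $r^2|F_{I_{t_n}}|\to0$ uniformly at infinity, so the last integral in (7) tends to zero. This contradicts $\|\phi_n\|_{H^1}=1$. ∎

## 4. Proof of the Proposition

### Step 1. Construction

We seek $A=I+\epsilon a$ with
$$A_\tau=\sigma\cdot(\epsilon\,\varphi_z^*A_0). \tag{8}$$
Fix a smooth radial function $\beta$ equal to $0$ on $B_{1/2}$ and to $1$ near $S^3$. Set
$$b=\beta\,\sigma\Big(\varphi_z^*\underline A-\frac{t^2}{1+\epsilon t^2}\,\theta\Big)\bar\sigma .$$
By (4), every $a=b+\phi$ with $\phi\in W$ gives (8). For small $\epsilon$, such an $a$ is also orthogonal to all the $N_X$.

Consider the functional $E(A)=Y(A)+\|d_I^*(A-I)\|^2$. Since $F_I^-=0$,
$$\epsilon^{-2}E(I+\epsilon a)=\|D_\lambda a\|^2+4\epsilon(d_I^-a,a\wedge a)+2\epsilon^2\|(a\wedge a)^-\|^2. \tag{9}$$
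The equation for a critical point with respect to $\phi\in W$ has the form
$$L_z\phi=\ell_z+\epsilon R_z(\phi)\quad\text{in }W^*.$$
Here $L_z\phi=(D_\lambda\phi,D_\lambda\,\cdot)$ is uniformly invertible by Lemma 2, $\ell_z=-(D_\lambda b,D_\lambda\,\cdot)$, and $R_z$ is a cubic polynomial. By §3 and the embedding $H^1\subset L^4$, all coefficients and their $z$-derivatives are bounded uniformly in $\epsilon$.

The contraction principle gives a unique solution $\phi_z$ in a fixed large ball of $W$. It is smooth in $z$. Differentiating the equation bounds each $z$-derivative uniformly in $\epsilon$. Put
$$A_z=I+\epsilon(b+\phi_z),\qquad \hat A_z=(\varphi_z^{-1})^*A_z,\qquad \Psi_\epsilon(z)=\epsilon^{-2}E(A_z)-2\|f\|^2 .$$
Then $\Psi_\epsilon$ is bounded in $C^3$, and
$$\|A_z-I\|_{H^1}+\|F_{A_z}-F_I\|\le C\epsilon. \tag{10}$$

Pull-back by $x\mapsto-x$ carries the problem for $(p,w)$ to the problem for $(p,-w)$. By uniqueness, $\hat A_z$ and $\Psi_\epsilon$ are even.

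### Step 2. Regularity

Write $A=A_z$ and $\eta=d_I^*(A-I)$. There is a Lagrange multiplier $N=N_{X_0}$, with $X_0\in\mathcal X$, such that
$$Y'(A)\psi+2(\eta,d_I^*\psi)=(N,\psi)\qquad\text{for all }\psi\in H^1_\tau .$$
For these $\psi$, Stokes' theorem and the Bianchi identity give $Y'(A)\psi=2(F_A,d_A\psi)$. Thus $\phi=\phi_z$ is a weak solution of
$$\Delta\phi=P_1\nabla\phi+P_2\phi+(\text{smooth}),\qquad \phi_\tau=0,\quad d^*\phi=-d_I^*b\ \text{ on }S^3 .$$
In the last condition we used that $I$ has no radial component. Each $P_m$ is a polynomial of degree $m$ in $\phi$ with smooth coefficients, so $P_1\in L^4$ and $P_2\in L^2$.

Split each $P_m$ into a bounded part and a part of small norm, and move the small parts to the left. By (T1), the resulting perturbation of $\Delta$ is invertible both in the weak $H^1$ setting and from $W^{2,3/2}$ to $L^{3/2}$. The remaining right side is in $L^2$, so $\phi\in W^{2,3/2}\subset L^6$. The nonlinearity is now subcritical, and bootstrapping shows that $A$ is smooth on $\bar B$.

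The equation becomes
$$J:=2d_A^*F_A=N-2d_I\eta,\qquad \eta|_{S^3}=0, \tag{11}$$
and $Y'(A)\psi=(J,\psi)$ for $\psi\in H^1_\tau$. By (8), (10) and conformal invariance, $\hat A_z$ lies in $\mathcal A_{+1}$ and its energy concentrates as stated in (a).

### Step 3. The limit: proof of (a)

Let $\epsilon_n\to0$ and $z_n\to z$. Along a subsequence, $a_n=b_n+\phi_n$ converges weakly in $H^1$. Write the limit as $\sigma u\bar\sigma$. Then $u-u_z\in H^1_\tau$.

Away from the origin, $I_{\lambda_n}\to\sigma\cdot0$ smoothly. A form in $H^1_\tau$ that vanishes near the origin lies in $W$ for large $n$, and such forms are dense. Hence, with $D=(\sqrt2\,d^-,d^*)$, the equation of Step 1 gives in the limit
$$(Du,D\psi)=0\qquad\text{for all }\psi\in H^1_\tau .$$
Take $\psi=d\zeta$, where $\Delta\zeta=d^*u$ and $\zeta|_{S^3}=0$. This gives $d^*u=0$. Next take $\psi=u-u_z$. Since $d^-u_z$ is closed, (2) gives
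$$du=du_z. \tag{12}$$

Finally, test the equation of Step 1 with $\phi_n$ and use (9):
$$\epsilon_n^{-2}E(A_{z_n})=(D_{\lambda_n}a_n,D_{\lambda_n}b_n)+O(\epsilon_n)\longrightarrow(Du,D(\beta u_z))=\|Du\|^2=2\|d^-u_z\|^2 .$$
So $\Psi_\epsilon\to\Psi$ uniformly. The $C^3$ bound improves this to convergence in $C^2(\bar U)$.

### Step 4. Critical points give solutions: proof of (b)

Put $\alpha=A-I$. Gauge invariance gives $(J,d_A\eta)=0$, that is,
$$2(d_I\eta,d_A\eta)=(N,d_A\eta).$$
By (10) and the Kato and Sobolev inequalities, $\|d_A\eta-d_I\eta\|\le C\epsilon\|\eta\|_{L^4}\le C\epsilon\|d_I\eta\|$. Therefore
$$\|\eta\|_{L^4}+\|d_I\eta\|+\|J\|\le C\|N\|. \tag{13}$$

Suppose now that $d\Psi_\epsilon(z)=0$. We claim that
$$|(J,X\lrcorner F_I)|\le C\sqrt\epsilon\,\|N\|\,\|X\lrcorner F_I\|\qquad\text{for all }X\in\mathcal X. \tag{14}$$
By (6), it suffices to treat the dilation, the unit rotations and the unit translations separately. A dot will denote a derivative in $z$. Since $\alpha$ is orthogonal to every $N_X$ for all $z$, we have $(N,\dot\alpha)=0$.

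*The dilation $X=x$.* Differentiate by $t\partial_t$, keeping $p$ and $g$ fixed. Condition (8) does not change, so $\dot A\in H^1_\tau$. Also $\dot I=-X\lrcorner F_I$. Differentiating $E$ gives
$$0=(J,\dot I+\dot\alpha)+2(d_I\eta,\dot\alpha)+O\big(\|\eta\|_{L^4}\|\dot I\|\,\|\alpha\|_{L^4}\big)=(J,\dot I)+O\big(\epsilon\|N\|\,\|\dot I\|\big),$$
by (10), (11) and (13). This proves (14) for the dilation.

*Rotations and translations.* Vary $(p,g)$ with $t$ fixed, so that $\dot I=0$. The field $V=(d\varphi_z)^{-1}\dot\varphi_z$ is conformal and tangent to $S^3$. Put
$$S=V\lrcorner F_A+\epsilon\,d_A\big(\beta\,\sigma(V\lrcorner\varphi_z^*\underline A)\bar\sigma\big).$$
This is the Lie derivative $L_VA$ plus an infinitesimal gauge transformation, so $Y'(A)S=0$. Differentiating (8) and using Cartan's formula gives $\dot A-S\in H^1_\tau$. Hence
$$0=Y'(A)(\dot A-S)+2(d_I\eta,\dot A)=(N,\dot\alpha)-(J,S)=-(J,S).$$
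By (10), $\|S-V\lrcorner F_I\|\le C\epsilon$.

If $X=x\xi$ with $\xi$ a unit imaginary quaternion, take $\dot g=\xi g$ and $\dot p=0$. Then $V=X$. If $X=v$ is a unit vector, take $\dot p=(1-|p|^2)vg$ and $\dot g=0$. Then $V(0)=v$, so $|V-X|\le Cr$. In both cases (6) gives
$$\|S-X\lrcorner F_I\|\le C\sqrt\epsilon\,\|X\lrcorner F_I\|.$$
With (13), this completes the proof of (14).

Now take $X=X_0$. Since $d_I^*(X_0\lrcorner F_I)=0$, equations (11) and (6) give
$$(J,X_0\lrcorner F_I)=(N,X_0\lrcorner F_I)\ge c\|N\|\,\|X_0\lrcorner F_I\|.$$
For small $\epsilon$, this and (14) force $N=0$. By (13), $J=0$ and $\eta=0$. So $\hat A_z$ is a solution and $E(A_z)=Y(\hat A_z)$. The energy formula follows from (1).

### Step 5. Gauge classes: proof of (c)

The relation $A'=\gamma\cdot A$ is equivalent to
$$d\gamma=\gamma A-A'\gamma. \tag{15}$$
For fixed $\epsilon$, the map $z\mapsto\hat A_z$ is continuous into $L^4$. Along a convergent sequence of parameters in one gauge class, the gauge transformations are bounded in $W^{1,4}$. A weak limit solves (15) for the limiting connection, and is smooth by bootstrapping. This proves closedness.

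Suppose the second assertion fails. Then there are $\epsilon_n\to0$ and parameters $z_n\to(p,w)$, $z_n'\to(p',w')$ that give gauge-equivalent connections, with $w\cdot w'=0$. By (a), $p=p'$.

Use the gauge $\bar\sigma\cdot A_{z_n}$, transported by $\varphi_{z_n}$. By (4), (10) and (12), locally on $B\setminus\{p\}$ we have $\hat A_{z_n}\to0$ in $L^4$ and, weakly in $L^2$,
$$\epsilon_n^{-1}F_{\hat A_{z_n}}\rightharpoonup d\underline A+w\,\Omega\,\bar w,\qquad \Omega=\varphi_{-p}^*\,d\big((r^{-4}-1)\theta\big).$$
The same holds for $z_n'$. By (15), a subsequence of the gauge transformations converges almost everywhere to a constant $\gamma$. Thus
$$\gamma\,(d\underline A+w\Omega\bar w)\,\bar\gamma=d\underline A+w'\Omega\bar w'.$$

The form $r^{-4}\theta$ is the pull-back of $\theta$ under inversion. So no nontrivial linear combination of the three components of $\Omega$ is bounded near $p$. It follows that $w'=\pm\gamma w$, and then that $\gamma$ commutes with all values of $d\underline A$. By the rank hypothesis these values span at least a plane in $\operatorname{Im}\mathbb H$, so $\gamma=\pm1$. Hence $w'=\pm w$, contradicting $w\cdot w'=0$. ∎

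## 5. Proofs of the theorems

**Theorem A.** The form $Q_{p_0}$ is positive definite on a $k$-dimensional subspace of $\mathbb H$. Let $\Sigma$ be a small sphere about $0$ in this subspace. By (3), $\Psi\le-4\delta$ on $\{p_0\}\times\Sigma$ for some $\delta>0$. Since $M$ is bounded, (3) also shows that $U=\{\Psi<-\delta\}$ has compact closure in $Z$.

Apply the Proposition, with $\epsilon$ so small that $|\Psi_\epsilon-\Psi|<\delta$. Then $\{\Psi_\epsilon\le-3\delta\}$ is a compact subset of $U$, and $\Psi_\epsilon<-3\delta$ on $\{p_0\}\times\Sigma$. So (T3) applies.

If $\Psi_\epsilon$ has $k$ distinct critical values, (b) gives $k$ solutions with different energies. Otherwise the critical set $K$ at some level has genus at least 2. Its points give solutions of equal energy.

Suppose these solutions formed only finitely many gauge classes. By (c), $K$ would be a finite disjoint union of compact invariant sets $K_i$, one for each class. Choose $(p_i,w_i)\in K_i$. The function equal to $w\cdot w_i$ on $K_i$ would be continuous, odd and, by (c), nowhere zero. This contradicts the genus bound. ∎

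**Theorem B.** Write $\kappa=(1-|p|^2)^2$. Suppose $\Gamma_j(p)>0$, and let $w$ be a corresponding eigenvector with $|w|^2=\kappa\Gamma_j/(12\pi^2)$. By (3), $w$ is a critical point of $\Psi(p,\cdot)$ with value $-G_j(p)/(3\pi^2)$. Its Hessian has eigenvalues $32\kappa\Gamma_j$ and $16\kappa(\Gamma_j-\Gamma_i)$ for $i\ne j$. For $j=1$, these points are the minimizers of $\Psi(p,\cdot)$.

In case 1 we have $G_1(p_0)>0$, so $\Gamma_1(p_0)>0$. With $p$ restricted to a small closed ball about $p_0$, the minimum set of $\Psi$ is a compact subset of $\{p_0\}\times(\mathbb H\setminus0)$. Let $U$ be a small invariant neighbourhood of it. The minimizers of $\Psi_\epsilon$ on $\bar U$ approach this set, so they are interior critical points with $p\to p_0$.

In case 2 the eigenvalue is simple. The critical point $w(p)$ can therefore be chosen smoothly near $p_0$, and it is nondegenerate in $w$. The Schur complement of the $w$-block in the Hessian of $\Psi$ is the Hessian of $-G_j/(3\pi^2)$. So $(p_0,w(p_0))$ is a nondegenerate critical point of $\Psi$. By $C^2$ convergence, $\Psi_\epsilon$ has critical points converging to it.

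In both cases, (a) and (b) finish the proof. ∎

## 6. The correction to the concentration theorems

This section is not used above. It compares Theorem B with [IM2, Theorems 1 and 2], which use the functions $\Gamma_j^2/F_{\rm IM}$, where $F_{\rm IM}(p)=\|d^-h_p\|^2$.

**The two weights differ.** The form $\tilde h_p$ solves the linearized Yang–Mills equation $d^*d\tilde h_p=0$. The componentwise harmonic form $h_p$ does not. Indeed, $h_p=\operatorname{Im}(\bar n\,dx)$, where $n$ is the harmonic extension of $(x-p)/|x-p|^4$:
$$n=x+4(x\cdot p)x-r^2p+O(|p|^2).$$
Therefore
$$d^*dh_p=-dd^*h_p=-6\operatorname{Im}(\bar p\,dx)+O(|p|^2).$$
Since $(h_p-\tilde h_p)_\tau$ is exact, solving this equation gives
$$d(h_p-\tilde h_p)=d\big((r^2-1)\operatorname{Im}(\bar p\,dx)\big)+O(|p|^2).$$
By (2),
$$F_{\rm IM}(p)=\|d\tilde h_p\|^2+\tfrac12\|d(h_p-\tilde h_p)\|^2=\frac{24\pi^2}{(1-|p|^2)^4}+3\pi^2|p|^2+O(|p|^3). \tag{16}$$
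Theorem B uses only the first term.

**Our weight is forced.** Let $A=I_\lambda+\epsilon a$ be any smooth Yang–Mills connections satisfying (8), where $\epsilon\to0$, $z$ converges in $Z$, and $a$ is bounded in $H^1$. This is the regime of the Isobe–Marini construction: an instanton of scale comparable to $\sqrt\epsilon$, plus an error $O(\epsilon)$. As in Step 3, $\epsilon^{-1}F_A^-\rightharpoonup\sigma(d^-u_z)\bar\sigma$ away from the origin.

For $V$ as in Step 4, we have $Y'(A)(V\lrcorner F_A)=0$. Since $A$ is Yang–Mills, we may replace $V\lrcorner F_A$ here by $\beta\sigma(V\lrcorner F_{\epsilon\varphi_z^*\underline A})\bar\sigma$, which has the same pull-back to $S^3$. Divide by $\epsilon^2$, pass to the limit, and remove $\beta$ using (2). The result is
$$(d^-u_z,\ L_V\,d\varphi_z^*\underline A)=0 .$$
This says that the derivatives of $\Psi$ in $p$ and $g$ vanish. So the limit $(p,g)$ is a critical point of $(1-|p|^2)^2Q_p(g)$. In particular $g$ is an eigenvector of $Q_p$. If its eigenvalue $\Gamma_j$ is simple, then $p$ is a critical point of our $G_j$, with the term $s_3$ included.

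**An example.** Take $A_0=(\varphi_{-q}^*\theta)_\tau$ with $q\ne0$ small. Then $M(p)$ is a positive multiple of a rotation, and
$$(1-|p|^2)^2(\Gamma_1,\dots,\Gamma_4)=4\pi^2\big(1-|\varphi_{-q}(p)|^2\big)^2\,(3,-1,-1,-1).$$
So $q$ is the only possible concentration point in this regime. It is attained by the exact minimizing solutions $\varphi_{-q}^*I_\lambda$ with $\lambda^2/(1+\lambda^2)=\epsilon$.

By (16), however, $q$ is not a critical point of $\Gamma_1^2/F_{\rm IM}$. That function has a nondegenerate local maximum at a different point near $0$. Thus the printed Theorems 1 and 2 predict a concentration point that no solution in this regime can have. I make no claim about solutions outside this regime.

## References

[AB] A. Ambrosetti, M. Badiale, *Variational perturbative methods and bifurcation of bound states from the essential spectrum*, Proc. Roy. Soc. Edinburgh A 128 (1998).

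[AHS] M. Atiyah, N. Hitchin, I. Singer, *Self-duality in four-dimensional Riemannian geometry*, Proc. Roy. Soc. London A 362 (1978).

[IM] T. Isobe, A. Marini, *On topologically distinct solutions of the Dirichlet problem for Yang–Mills connections*, Calc. Var. PDE 5 (1997).

[IM1], [IM2], [IM3] T. Isobe, A. Marini, *Small coupling limit and multiple solutions to the Dirichlet problem for Yang–Mills connections in 4 dimensions*, Parts I, II, III, arXiv:1005.5379, 1005.5386, 1006.2569.

[M] A. Marini, *Dirichlet and Neumann boundary value problems for Yang–Mills connections*, Comm. Pure Appl. Math. 45 (1992).

[P] *Pohozaev identities and bubbling obstruction for Yang–Mills fields in conformal dimension*, arXiv:2604.21514.

[S] G. Schwarz, *Hodge Decomposition: A Method for Solving Boundary Value Problems*, Lecture Notes in Math. 1607, Springer, 1995.

[St] M. Struwe, *Variational Methods*, 4th ed., Springer, 2008.

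[VN] S. Vandoren, P. van Nieuwenhuizen, *Lectures on instantons*, arXiv:0802.1862.

[Y] H. Yin, *On the blow-up of Yang–Mills fields in dimension four*, arXiv:2303.14015.
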